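\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}

\title[Surfaces which sound the same everywhere]{A short proof that surfaces which sound the same everywhere are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wang, Wyman, and Xi proved that a closed surface is homogeneous if its pointwise Weyl counting function does not depend on the point. We give a short proof of their theorem. Once the curvature is known to be constant, the mean value property of eigenfunctions and a connectedness argument show that each deck transformation moves all points the same distance. This rules out Klein bottles and hyperbolic surfaces together, with no wave parametrix, no stationary phase, and no explicit eigenfunctions.
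\end{abstract}

\maketitle

\section{Introduction}

Wyman and Xi \cite{WX} asked whether a listener who knows the shape of a manifold can work out where on it she stands from the echoes of a single clap.

Here is the mathematical form of their question. Let $(M,g)$ be a compact Riemannian manifold without boundary. As in \cite{WX}, manifolds are understood to be connected, although Remark \ref{rem: disconnected} shows that the theorem below does not depend on this convention. Choose a real orthonormal basis $e_1, e_2, \ldots$ of $L^2(M)$ with
\[
    \Delta_g e_j = -\lambda_j^2 e_j, \qquad 0 = \lambda_1 \leq \lambda_2 \leq \cdots.
\]
What the listener hears at $x$ is recorded by the \emph{pointwise Weyl counting function}
\[
    N_x(\lambda) = \sum_{\lambda_j \leq \lambda} |e_j(x)|^2,
\]
which is the same for every orthonormal eigenbasis. A quantity attached to the points of $M$ is called \emph{audible} if it agrees at $x$ and $y$ whenever $N_x = N_y$.

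\begin{question}[\cite{WX}] \label{question: echolocation}
Are two points with the same counting function always related by an isometry of $M$?
\end{question}

The answer is yes for generic metrics \cite{WX}. It is no in general: Fan, Kong, and Xi \cite{FKX} recently found counterexamples on closed hyperbolic surfaces of every genus at least three. For surfaces on which \emph{all} points have the same counting function, the question was settled by Wang, Wyman, and Xi, and their theorem is the subject of this note.

\begin{theorem}[Main Theorem of \cite{WWX}] \label{thm: main}
For a compact Riemannian surface $(M,g)$ without boundary, orientable or not, the following are equivalent.
\begin{enumerate}
    \item For every $\lambda$, the function $x \mapsto N_x(\lambda)$ is constant.
    \item The isometry group of $M$ is transitive.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{WWX}. It reduces to constant curvature and then treats two cases by unrelated methods. Flat Klein bottles are excluded by computing with an explicit eigenbasis. (That computation also answers Question \ref{question: echolocation} for Klein bottles, a separate result which we neither need nor reprove.) Hyperbolic surfaces are excluded by recovering the lengths of geodesic loops from the Hadamard parametrix and stationary phase, and then applying the theory of closed geodesics in negative curvature.

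We keep the reduction to constant curvature, as well as the idea of \cite{WWX} to listen for geodesic loops and finish by countability. We make two changes. First, the lengths of the loops are read off from an exact identity, Selberg's pre-trace formula \cite{Selberg}. This is a standard tool for local Weyl laws on hyperbolic surfaces (see e.g. \cite{Meriaz}), and the case we need is proved below in a few lines. Second, instead of following the shortest loop, we follow the loop belonging to one fixed deck transformation. Its length varies continuously with the base point and is confined to a countable set, so it does not vary at all. This one observation handles both cases. The link between constant displacement and homogeneity of space forms is due to Wolf \cite{Wolf}; we prove the easy instances that we use.

\section{The plan of the proof of Theorem \ref{thm: main}} \label{sec: plan}

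Composing with an isometry turns one orthonormal eigenbasis into another, so (2) implies (1). For the converse, assume (1). We begin as in \cite{WWX}, with the classical expansion of the heat kernel of a closed surface \cite{McKeanSinger}:
\[
    \sum_j e^{-t\lambda_j^2} |e_j(x)|^2 = \frac{1}{4\pi t} + \frac{K(x)}{12\pi} + O(t) \qquad \text{as } t \to 0^+,
\]
where $K$ is the Gaussian curvature. The left side is determined by $N_x$, so $K$ is constant. Multiplying $g$ by a constant affects neither (1) nor (2), so we may take $K \in \{1, 0, -1\}$. If $K = 1$, then $M$ is the round sphere or the round projective plane, and $SO(3)$ acts transitively.

Otherwise $M = \Gamma \backslash X$, where the universal cover $X$ is
\begin{itemize}
    \item the plane $\C$ with metric $|dz|$, if $K = 0$;
    \item the unit disk $\D$ with metric $2|dz|/(1 - |z|^2)$, if $K = -1$.
\end{itemize}
The deck group $\Gamma$ acts freely and properly discontinuously by isometries, which may reverse orientation. We write $d$ for the distance in $X$ and regard functions on $M$ as $\Gamma$-invariant functions on $X$. In particular, $e_j(p)$ and $N_p$ make sense for $p \in X$.

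\begin{definition}
The set of \emph{looping times} at $p \in X$ is
\[
    \mathcal L_p = \{ d(p, \gamma p) : \gamma \in \Gamma, \ \gamma \neq I \} \subset (0,\infty).
\]
\end{definition}

These are the lengths of the geodesic loops in $M$ based at the image of $p$. By proper discontinuity, $\mathcal L_p$ has finitely many points in each bounded interval, so it is closed and countable. In Section \ref{sec: loops} we show that $\mathcal L_p$ is audible. In Section \ref{sec: excluding} we deduce that $M$ is a flat torus.

\section{Hearing the looping times} \label{sec: loops}

In geodesic polar coordinates about any point of $X$, the area element and the Laplacian are
\[
    s(r) \, dr \, d\theta \qquad \text{and} \qquad \partial_r^2 + \frac{s'(r)}{s(r)} \partial_r + \frac{1}{s(r)^2} \partial_\theta^2,
\]
where $s(r) = r$ if $K = 0$ and $s(r) = \sinh r$ if $K = -1$. Let $A_p u(r)$ denote the average of a function $u$ over the circle of radius $r$ about $p$. We need the familiar mean value property of eigenfunctions.

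\begin{lemma} \label{lem: mean value}
For each $\lambda$ in $\{\lambda_1, \lambda_2, \ldots\}$ there is a smooth function $\phi_\lambda$ on $[0,\infty)$ such that
\[
    A_p e_j(r) = \phi_{\lambda}(r) \, e_j(p) \qquad \text{whenever } p \in X \text{ and } \lambda_j = \lambda.
\]
\end{lemma}

\begin{proof}
The function $v = A_p e_j$ is smooth on $[0,\infty)$ with $v(0) = e_j(p)$. Averaging the eigenvalue equation in $\theta$ gives
\begin{equation} \label{eq: ode}
    v'' + \frac{s'}{s} v' + \lambda^2 v = 0 \quad \text{for } r > 0, \qquad v'(0) = 0.
\end{equation}
Any solution of \eqref{eq: ode} satisfies
\[
    \big( (v')^2 + \lambda^2 v^2 \big)' = -2 \frac{s'}{s} (v')^2 \leq 0,
\]
so if $v(0) = 0$, then $v' \equiv 0$ and hence $v \equiv 0$. By linearity, every solution is therefore $v(0) \phi_\lambda$, where $\phi_\lambda$ is the solution with $\phi_\lambda(0) = 1$. This last solution exists: take $A_q e_j / e_j(q)$ for any $q$ with $e_j(q) \neq 0$.
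\end{proof}

For hyperbolic surfaces, the next statement is proved in \cite[Section 4]{WWX} by way of the wave kernel.

\begin{lemma} \label{lem: audible}
If $N_p = N_q$, then $\mathcal L_p = \mathcal L_q$.
\end{lemma}

\begin{proof}
Let $k \in C_c^\infty(\R)$ be supported in $(0,\infty)$. The locally finite sum
\[
    F(z) = \sum_{\gamma \in \Gamma} k(d(p, \gamma z))
\]
is smooth and $\Gamma$-invariant, so it is a smooth function on $M$. Unfolding the integral to $X$ and using Lemma \ref{lem: mean value}, we find its coefficients:
\[
    \int_M F e_j = \int_X k(d(p,z)) \, e_j(z) \, dz = h(\lambda_j) \, e_j(p),
\]
where $h(\lambda) = 2\pi \int_0^\infty k(r) \phi_\lambda(r) s(r) \, dr$ does not depend on $p$. The eigenfunction expansion of a smooth function converges in $H^2(M)$, and hence uniformly. Evaluating the expansion of $F$ at $p$ gives the pre-trace formula
\begin{equation} \label{eq: pre-trace}
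    \sum_{\gamma \in \Gamma} k(d(p, \gamma p)) = \sum_\lambda h(\lambda) \sum_{\lambda_j = \lambda} |e_j(p)|^2,
\end{equation}
in which $\lambda$ runs through the distinct frequencies in increasing order. The inner sum on the right is the jump of $N_p$ at $\lambda$. Since $N_p = N_q$, the left side of \eqref{eq: pre-trace} is unchanged when $p$ is replaced by $q$.

Now suppose $r \in \mathcal L_q \setminus \mathcal L_p$. As $\mathcal L_p$ is closed, we may choose $k \geq 0$ with $k(r) > 0$ and $k = 0$ on $\mathcal L_p$. The left side of \eqref{eq: pre-trace} is then zero at $p$ and positive at $q$, a contradiction. Hence $\mathcal L_q \subset \mathcal L_p$, and equality follows by symmetry.
\end{proof}

\section{Excluding Klein bottles and hyperbolic surfaces at once} \label{sec: excluding}

We now complete the proof of Theorem \ref{thm: main}. By (1) and Lemma \ref{lem: audible}, all the sets $\mathcal L_z$, $z \in X$, are one and the same countable set $\mathcal L$. Fix $\gamma \in \Gamma$ with $\gamma \neq I$. The function $z \mapsto d(z, \gamma z)$ is continuous and $X$ is connected, so its image is an interval. This interval lies in $\mathcal L$, so it is a single point. That is, for some $\ell > 0$,
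\begin{equation} \label{eq: displacement}
    d(z, \gamma z) = \ell \qquad \text{for all } z \in X.
\end{equation}

Suppose $X = \D$. The distance formula in the disk turns \eqref{eq: displacement} into
\[
    |\gamma z - z|^2 = \sinh^2(\ell/2) \, (1 - |z|^2)(1 - |\gamma z|^2),
\]
so $\gamma z - z \to 0$ as $|z| \to 1$. But $\gamma$ is holomorphic or antiholomorphic, so $\gamma z - z$ is harmonic, and it vanishes identically by the maximum principle. This contradicts $\gamma \neq I$. Thus $\Gamma$ is trivial and $M = \D$, which is impossible because $M$ is compact.

Hence $X = \C$. Here $\gamma z - z$ is a real-affine function of $z$, and it is bounded by \eqref{eq: displacement}, so it is constant. Thus $\Gamma$ consists of translations. Every translation of $\C$ commutes with $\Gamma$ and so descends to an isometry of $M$, and these isometries act transitively. \qed

\begin{remark} \label{rem: disconnected}
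Theorem \ref{thm: main} remains true if $M$ is disconnected. The implication from (2) to (1) is unchanged. If (1) holds, then it holds on each component, so by the proof above each component is a round sphere, a round projective plane, or a flat torus. The components share their curvature, their area $1/N_x(0)$, and their spectrum, which is found by integrating $N_x$ over the component. Curvature and area determine a round sphere or projective plane, and two isospectral flat tori of dimension two are isometric \cite[Chapter III]{BGM}. So the components are homogeneous and mutually isometric, which gives (2).
\end{remark}

\end{document}
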